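\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[left=3.4cm,right=3.4cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\bd}{\mathrm{BD}}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\ld}{\mathrm{LD}}
\newcommand{\gm}{\mathrm{GM}}
\newcommand{\locc}{\mathrm{loc}}
\newcommand{\sg}{\varepsilon}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Ln}{\mathscr{L}^{n}}
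\newcommand{\rsym}{\mathbb{R}^{n\times n}_{\mathrm{sym}}}

\begin{document}

\title{Regularity on $\bd$ by mollifying the stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of \textsc{Gmeineder}'s Sobolev and partial $\hold^{1,\alpha}$-regularity theorems for convex linear growth functionals on $\bd$, both at full strength. The Sobolev estimates follow from one inequality: mollifying the stress at scale $h$ opens a duality gap of order $h^{2}$. This inequality is proved directly for an arbitrary generalised minimiser, without Ekeland's principle, viscosity approximations or difference quotients. It also excludes singular parts for all ellipticity exponents $a\leq 3$, with no boundedness hypothesis on the minimiser.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Convex energies that grow linearly in the symmetric gradient $\sg(u)=\frac12(\nabla u+\nabla u^{\top})$ attain their minima, after relaxation, in the space $\bd$ of \emph{functions of bounded deformation}. Its elements are the integrable maps whose distributional symmetric gradient is a finite measure $\E u$, see \cite{ACD,Temam}. This measure may have a singular part. Even when it does not, \textsc{Ornstein}'s Non-Inequality \cite{Ornstein} shows that the full gradient need not be integrable.

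\textsc{Gmeineder} \cite{G} proved that minimisers nevertheless enjoy the Sobolev and partial regularity then known for full gradient problems on $\bv$. The purpose of this paper is to reprove his two main theorems by simpler means.

\subsection{Aim and scope}
Let $n\geq 2$ and let $\Omega\subset\R^{n}$ be a bounded open set with Lipschitz boundary. We consider $F[v]=\int_{\Omega}f(\sg(v))\dif x$, where $f\in\hold^{2}(\rsym)$ is convex and, for some $c_{1},c_{2},\gamma>0$,
\begin{equation}\label{eq:LG}\tag{LG}
c_{1}|z|-\gamma\leq f(z)\leq c_{2}(1+|z|)\qquad\text{for all }z\in\rsym.
\end{equation}
For $u\in\bd(\Omega)$ we split $\E u=\mathscr{E}u\,\Ln+\E^{s}u$ into its absolutely continuous and singular parts. The subspace where $\E^{s}u=0$ is called $\ld(\Omega)$. With $f^{\infty}(z):=\lim_{t\to\infty}f(tz)/t$, we define the measure
\[
f(\E u):=f(\mathscr{E}u)\Ln+f^{\infty}\Big(\frac{\mathrm{d}\E^{s}u}{\mathrm{d}|\E^{s}u|}\Big)|\E^{s}u|.
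\]
Given $u_{0}\in\ld(\Omega)$, the set $\gm(F;u_{0})$ of \emph{generalised minimisers} consists of the minimisers over $\bd(\Omega)$ of
\[
u\mapsto\int_{\Omega}f(\E u)+\int_{\partial\Omega}f^{\infty}\big(\operatorname{Tr}(u_{0}-u)\odot\nu_{\partial\Omega}\big)\dif\mathscr{H}^{n-1}.
\]
The only property of such maps that we use is
\begin{equation}\label{eq:min}
\int_{\Omega}f(\E u)\leq\int_{\Omega}f(\E(u+\varphi))\qquad\text{for all compactly supported }\varphi\in\bd(\Omega).
\end{equation}
No result of \cite{G} enters our proofs. Beyond basic measure theory, the two main theorems rely only on the standard linear results listed in Section~\ref{sec:linear}.

\subsection{Sobolev regularity of minima}
Following \textsc{Bildhauer \& Fuchs}, cf.~\cite{Bi}, we call $f$ \emph{$a$-elliptic}, where $a>1$, if there are $0<\lambda\leq\Lambda<\infty$ with
\begin{equation}\label{eq:ell}
\lambda\frac{|\xi|^{2}}{(1+|z|^{2})^{a/2}}\leq\langle f''(z)\xi,\xi\rangle\leq\Lambda\frac{|\xi|^{2}}{(1+|z|^{2})^{1/2}}\qquad\text{for all }z,\xi\in\rsym.
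\end{equation}

\begin{theorem}[{\cite[Thm.~1.1]{G}}]\label{thm:sob}
Let $f\in\hold^{2}(\rsym)$ satisfy \eqref{eq:LG} and \eqref{eq:ell} with $1<a<1+\frac2n$, let $u_{0}\in\ld(\Omega)$ and let $u\in\gm(F;u_{0})$. Then $u\in\ld(\Omega)$. Moreover, there is $c=c(n,a,c_{2},\lambda,\Lambda)$ such that the following hold whenever $0<r<1$ and $\ball(x_{0},5r)\subset\Omega$.
\begin{enumerate}
\item If $n=2$, then $u\in\sobo^{1,q}_{\locc}(\Omega;\R^{n})$ for all $1\leq q<\infty$, and
\[
\|\nabla u\|_{\exp\lebe^{\frac{2-a}{3-a}}(\ball(x_{0},r))}\leq c\Big(\Big(1+\fint_{\ball(x_{0},5r)}|\E u|\Big)^{\frac{1}{2-a}}+\frac1r\fint_{\ball(x_{0},r)}|u|\dif x\Big).
\]
\item If $n\geq3$, then $u\in\sobo^{1,q}_{\locc}(\Omega;\R^{n})$ for $q=\frac{2-a}{n-2}n$, and
\[
\Big(\fint_{\ball(x_{0},r)}|\nabla u|^{q}\dif x\Big)^{\frac1q}\leq c\Big(\Big(1+\fint_{\ball(x_{0},5r)}|\E u|\Big)^{\frac{1}{2-a}}+\frac1r\fint_{\ball(x_{0},r)}|u|\dif x\Big).
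\]
\end{enumerate}
\end{theorem}

Generalised minimisers need not be unique, and a plain viscosity approximation as in \cite{Bi} reaches only one of them. To reach all, \textsc{Beck \& Schmidt} \cite{BS1} combined it with \textsc{Ekeland}'s principle in a negative Sobolev space. This scheme was carried over to $\bd$ in \cite{GK1,G}. It also underlies the later work of \textsc{Beck, Eitler \& Gmeineder} \cite{BEG}, \textsc{Eitler \& Lewintan} \cite{EL} and \textsc{Beck, Gmeineder \& Sch\"affner} \cite{BGS}. In \cite{G} it involves an area-strict approximation, perturbations in $\sobo^{-2,1}$, a proof of $\sobo^{2,2}$-regularity for the approximants, uniform second order estimates for Euler--Lagrange inequalities, and a limit passage by \textsc{Reshetnyak}'s theorems.

We need none of these steps. We keep $u$ fixed and mollify its \emph{stress} $\sigma=f'(\mathscr{E}u)$, which is bounded and divergence-free. The pair $(\sigma,\E u)$ gives equality in the Fenchel--Young inequality, and we show that mollification at scale $h$ spoils this equality by at most $ch^{2}$. The singular part of this one estimate yields $\E^{s}u=0$, and its absolutely continuous part yields the higher integrability. The singular part in fact gives more.

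\begin{corollary}\label{cor:three}
Let $f\in\hold^{2}(\rsym)$ satisfy \eqref{eq:LG} and \eqref{eq:ell} with $1<a\leq3$. Then $\gm(F;u_{0})\subset\ld(\Omega)$ for every $u_{0}\in\ld(\Omega)$.
\end{corollary}

To our knowledge, this range was previously available only for locally bounded minimisers \cite{BEG}. For those, \cite{BEG} also proves $\sobo^{1,1}_{\locc}$-regularity, which Corollary~\ref{cor:three} does not assert.

Several ingredients have a history. The extremality relation between $\sigma$ and $\E u$ goes back to \textsc{Anzellotti} \cite{An} and \textsc{Kohn \& Temam} \cite{KT}; see also \cite{BS2}. The idea of reading off Sobolev regularity from a quadratically small duality gap is the \emph{regularity via duality} of \textsc{Santambrogio} \cite{Sa}, who builds on work of \textsc{Brenier} and uses translations. Lemma~\ref{lem:lap} condenses the integrations by parts from the stress regularity theory of \textsc{Seregin}, cf.~\cite{FS}, and \textsc{Bensoussan \& Frehse} \cite{BF}, which also underlie \cite[Sec.~4.4]{G}. What we add is a differential inequality for the gap in the mollification radius, which is valid when $\E u$ is merely a measure, and its use to exclude $\E^{s}u$.

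\subsection{Partial regularity of minima}
The second theorem of \cite{G} requires ellipticity at a single matrix only.

\begin{theorem}[{\cite[Thm.~1.2]{G}}]\label{thm:pr}
Let $f\in\hold^{2}(\rsym)$ be convex with \eqref{eq:LG}, let $u_{0}\in\ld(\Omega)$ and let $u\in\gm(F;u_{0})$. Suppose that $x_{0}\in\Omega$ and $z_{0}\in\rsym$ satisfy
\begin{equation}\label{eq:leb}
\lim_{R\searrow0}\bigg[\fint_{\ball(x_{0},R)}|\mathscr{E}u-z_{0}|\dif x+\frac{|\E^{s}u|(\ball(x_{0},R))}{\Ln(\ball(x_{0},R))}\bigg]=0
\end{equation}
and that $f''(z_{0})$ is positive definite. Then $x_{0}$ has an open neighbourhood $U$ such that $u\in\hold^{1,\alpha}(U;\R^{n})$ for all $0<\alpha<1$.

If $f''$ is positive definite everywhere, then the set $\Sigma_{u}$ of points near which $u$ is not of class $\hold^{1,\alpha}$ consists exactly of those $x_{0}$ at which \eqref{eq:leb} fails for every $z_{0}$. It is relatively closed, and $\Ln(\Sigma_{u})=0$.
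\end{theorem}

The proof in \cite{G} adapts the comparison method of \textsc{Anzellotti \& Giaquinta} \cite{AG}, which calls for convolution-type Poincar\'e inequalities and a selection of good annuli. We take the familiar route through a Caccioppoli inequality and harmonic approximation, as used for quasiconvex integrands in \cite{GK2,G2,BGIK,ILR}, and shorten both steps. Convexity gives the Caccioppoli inequality without hole filling, by a device known from local boundedness proofs, cf.~\cite{CMM}. The harmonic approximation is obtained by subtracting a Newtonian potential, so no traces or boundary value problems occur.

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} contains the notation, the cited results and two elementary lemmas. Theorem~\ref{thm:sob} and Corollary~\ref{cor:three} are proved in Section~\ref{sec:sob}. Theorem~\ref{thm:pr} is proved in Section~\ref{sec:pr}, independently of Section~\ref{sec:sob}. Section~\ref{sec:ext} treats the full gradient case.

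\section{Preliminaries}\label{sec:prelims}
\subsection{General notation}
We write $\ball_{r}=\ball(0,r)$ and $b\odot b'=\frac12(b\otimes b'+b'\otimes b)$. Matrices carry the Frobenius inner product, $I$ is the unit matrix, and $\di$ acts row-wise. Averages of measures are taken with respect to $\Ln$, and $\E u-\xi$ stands for $\E u-\xi\Ln$. Every $\R^{n}$-valued distribution $\psi$ satisfies
\begin{equation}\label{eq:lap}
\Delta\psi=\di\big(2\sg(\psi)-(\di\psi)I\big).
\end{equation}

We fix a smooth radial mollifier $\rho$ of unit mass which is positive in $\ball_{1}$ and zero elsewhere. We put $\rho_{h}=h^{-n}\rho(\cdot/h)$ and $v_{h}=\rho_{h}*v$. The space $\exp\lebe^{\beta}$ carries the Luxemburg norm $\inf\{t>0\colon\int A(|v|/t)\dif x\leq1\}$, where $A$ is a fixed Young function equal to $\exp(t^{\beta})$ for large $t$.

Convexity and \eqref{eq:LG} imply
\begin{equation}\label{eq:lip}
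|f'|\leq c_{2}\qquad\text{and}\qquad f^{\infty}(z)=\lim_{t\to\infty}\langle f'(\xi+tz),z\rangle\quad\text{for all }z,\xi\in\rsym.
\end{equation}
We make no other use of \eqref{eq:LG}. After subtracting a constant we may therefore assume that $f(0)=0$.

\subsection{Linear background results}\label{sec:linear}
The proof of Theorem~\ref{thm:sob} ends with an application of the following two facts.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L:sob} \emph{Sobolev and Trudinger inequalities.} The space $\sobo^{1,2}(\ball_{2})$ embeds continuously into $\lebe^{\frac{2n}{n-2}}(\ball_{2})$ if $n\geq3$, and into $\exp\lebe^{2}(\ball_{2})$ if $n=2$.
\item\label{L:korn} \emph{Korn's inequality}, see \textsc{Cianchi} \cite[Thm.~3.3, Cor.~3.4, Ex.~3.11]{Ci}. Let $(X,Y)$ be $(\lebe^{q},\lebe^{q})$ with $1<q<\infty$, or $(\exp\lebe^{\frac{\beta}{\beta+1}},\exp\lebe^{\beta})$ with $\beta>0$. Then all $v\in\hold^{\infty}(\overline{\ball_{1}};\R^{n})$ satisfy
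\[
\|\nabla v\|_{X(\ball_{1})}\leq c\big(\|\sg(v)\|_{Y(\ball_{1})}+\|v\|_{\lebe^{1}(\ball_{1})}\big).
\]
The cited form is $\|\nabla v-S\|_{X}\leq c\|\sg(v)\|_{Y}$ for some constant skew matrix $S$. Testing $\nabla v-S$ with $\rho$ gives $|S|\leq c(\|\nabla v-S\|_{\lebe^{1}}+\|v\|_{\lebe^{1}})$, and hence the form above.
\end{enumerate}
For Theorem~\ref{thm:pr} we use three more.
\begin{enumerate}[label={\rm(L\arabic*)},start=3]
\item\label{L:poin} \emph{Poincar\'e's inequality} \cite[Chpt.~II]{Temam}. For $v\in\bd(\ball_{1})$ there is an affine map $\pi$ with $\sg(\pi)=0$ and $\|v-\pi\|_{\lebe^{1}(\ball_{1})}\leq c|\E v|(\ball_{1})$.
\item\label{L:fund} \emph{Constant coefficient systems} \cite[Chpt.~11]{Mi}. If $\A$ is positive definite on $\rsym$, then $\di(\A\sg(\cdot))$ is Legendre--Hadamard elliptic. It has a fundamental matrix whose gradient is a function bounded by $c|x|^{1-n}$. Distributional solutions $v\in\lebe^{1}(\ball_{1};\R^{n})$ of $\di(\A\sg(v))=0$ are smooth, with $\|v\|_{\hold^{2}(\ball_{1/2})}\leq c\|v\|_{\lebe^{1}(\ball_{1})}$.
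\item\label{L:camp} \emph{Campanato and Schauder estimates} \cite{Giusti}. If $\inf_{\xi}\fint_{\ball(x,r)}|G-\xi|\dif y\leq cr^{\alpha}$ for all $x$ in an open set $U$ and all $0<r<R$, where $0<\alpha<1$, then $G\in\hold^{0,\alpha}_{\locc}(U)$. In this case every distributional solution of $\Delta v=\di G$ is of class $\hold^{1,\alpha}_{\locc}(U)$.
\end{enumerate}

\subsection{The stress and the extremality relation}
From now on, $u\in\bd(\Omega)$ satisfies \eqref{eq:min}, and we abbreviate
\[
e:=\mathscr{E}u,\qquad P:=\frac{\mathrm{d}\E^{s}u}{\mathrm{d}|\E^{s}u|},\qquad\sigma:=f'(e),\qquad g:=\langle\sigma,e\rangle-f(e).
\]
Thus $g$ is the Fenchel conjugate of $f$ evaluated at $\sigma$. By \eqref{eq:lip}, $|\sigma|\leq c_{2}$ and $|g|\leq2c_{2}|e|$.

\begin{lemma}\label{lem:EL}
We have $\di\sigma=0$ in the sense of distributions, and
\begin{equation}\label{eq:extr}
\int_{\Omega}\eta f(\E u)+\int_{\Omega}\eta g\dif x=-\int_{\Omega}\langle\sigma\nabla\eta,u\rangle\dif x\qquad\text{for all }\eta\in\hold_{c}^{\infty}(\Omega).
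\end{equation}
\end{lemma}
\begin{proof}
For $\varphi\in\hold_{c}^{\infty}(\Omega;\R^{n})$, the variation $u+t\varphi$ leaves $\E^{s}u$ unchanged. Differentiating its energy at $t=0$ gives $\int\langle\sigma,\sg(\varphi)\rangle\dif x=0$. For small $|t|$, the variation $u+t\eta u$ has energy
\[
\int_{\Omega}f\big(e+t(\eta e+u\odot\nabla\eta)\big)\dif x+\int_{\Omega}(1+t\eta)f^{\infty}(P)\dif|\E^{s}u|.
\]
Its derivative vanishes at $t=0$, and this is \eqref{eq:extr} because $\langle\sigma,e\rangle=f(e)+g$. Both differentiations are justified by $|f'|\leq c_{2}$ and dominated convergence.
\end{proof}

\subsection{Estimates on shifted integrands}
For $z,\xi\in\rsym$ let
\[
D(z,\xi):=f(z)-f(\xi)-\langle f'(\xi),z-\xi\rangle\geq0.
\]
Part \ref{D:a} below is a weighted form of the co-coercivity inequality of convex analysis, and has the usual proof, cf.~\cite[Thm.~2.1.5]{Ne}.

\begin{lemma}\label{lem:D}
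Assume \eqref{eq:ell} with some $a>1$. There is $c=c(a,c_{2},\lambda,\Lambda)$ such that, for all $z,\xi\in\rsym$,
\begin{enumerate}
\item\label{D:a} $(1+|z|)\,|f'(z)-f'(\xi)|^{2}\leq cD(z,\xi)$;
\item\label{D:b} $(1+|\xi|)^{1-a}\leq c\big(f^{\infty}(z)-\langle f'(\xi),z\rangle\big)$ if $|z|=1$;
\item\label{D:c} $|(1+|z|)^{1-a/2}-(1+|\xi|)^{1-a/2}|^{2}\leq cD(z,\xi)$ if $a<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad \ref{D:a}. Put $p=f'(z)-f'(\xi)$, $\kappa=\min\{\frac{1}{4c_{2}},\frac{1}{3\Lambda}\}$ and $z'=z-\kappa(1+|z|)p$. Then $|z'-z|\leq\frac12(1+|z|)$, so $f''\leq3\Lambda/(1+|z|)$ on the segment $[z,z']$. Taylor's formula for $D(\cdot,\xi)$ at $z$ gives
\[
0\leq D(z',\xi)\leq D(z,\xi)-\big(\kappa-\tfrac32\Lambda\kappa^{2}\big)(1+|z|)|p|^{2}\leq D(z,\xi)-\tfrac{\kappa}{2}(1+|z|)|p|^{2}.
\]

Ad \ref{D:b}. By \eqref{eq:lip} and \eqref{eq:ell},
\[
f^{\infty}(z)-\langle f'(\xi),z\rangle=\int_{0}^{\infty}\langle f''(\xi+tz)z,z\rangle\dif t\geq\int_{0}^{\infty}\frac{\lambda\dif t}{(1+|\xi|+t)^{a}}=\frac{\lambda(1+|\xi|)^{1-a}}{a-1}.
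\]

Ad \ref{D:c}. Let $s\leq t$ be the two numbers $1+|z|$ and $1+|\xi|$. Taylor's formula gives $D(z,\xi)\geq\frac{\lambda}{2}t^{-a}|z-\xi|^{2}$. On the other hand, $0\leq t^{1-a/2}-s^{1-a/2}\leq t^{-a/2}(t-s)\leq t^{-a/2}|z-\xi|$.
\end{proof}

\section{Sobolev regularity and the proof of Theorem~\ref{thm:sob}}\label{sec:sob}
\subsection{Strategy and setup}
Throughout this section, \eqref{eq:ell} holds with some $a>1$, and $c$ depends only on $n,a,c_{2},\lambda,\Lambda$. Passing from $u$ to $r^{-1}u(x_{0}+r\,\cdot)$ preserves \eqref{eq:min}. We may thus suppose that $\ball_{5}\subset\Omega$, and we put
\[
M:=1+|\E u|(\ball_{5}).
\]
For $0<h<1$, the \emph{duality gap} is the measure on $\ball_{4}$ given by
\begin{equation}\label{eq:mu}
\mu_{h}:=f(\E u)+g_{h}\Ln-\langle\sigma_{h},\E u\rangle.
\end{equation}
By the definition of $g$, all $x\in\ball_{4}$ and $z\in\rsym$ satisfy
\begin{equation}\label{eq:avg}
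f(z)+g_{h}(x)-\langle\sigma_{h}(x),z\rangle=\int\rho_{h}(x-y)D(z,e(y))\dif y.
\end{equation}
Hence $\mu_{h}$ is the sum of two non-negative measures,
\begin{equation}\label{eq:split}
\begin{split}
\mathrm{d}\mu_{h}(x)={}&\Big(\int\rho_{h}(x-y)D(e(x),e(y))\dif y\Big)\dif x\\
&+\Big(\int\rho_{h}(x-y)\big(f^{\infty}(P(x))-\langle\sigma(y),P(x)\rangle\big)\dif y\Big)\dif|\E^{s}u|(x).
\end{split}
\end{equation}
By Lemma~\ref{lem:D}, the first controls differences of $e$ and the second controls $\E^{s}u$. Our task is therefore to bound $\mu_{h}$ from above.

\subsection{The gap estimate}
The next lemma is the step that keeps the full gradient of $u$ out of the estimates. It does not use minimality.

\begin{lemma}\label{lem:lap}
Let $\tau\in\hold^{\infty}(\ball_{4};\rsym)$ satisfy $\di\tau=0$, and let $\eta\in\hold_{c}^{\infty}(\ball_{4})$. Then
\[
\Big|\int\eta\langle\Delta\tau,\E u\rangle\Big|\leq c\int\big(|\nabla\eta||\nabla\tau|+|\nabla^{2}\eta||\tau|\big)\dif|\E u|.
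\]
\end{lemma}
\begin{proof}
Put $\psi:=\di(\eta\tau)=\tau\nabla\eta$. The field
\begin{equation}\label{eq:Xi}
\Xi:=\Delta(\eta\tau)-2\sg(\psi)+(\di\psi)I
\end{equation}
is smooth, symmetric and compactly supported, and $\di\Xi=0$ by \eqref{eq:lap}. Therefore $\int\langle\Xi,\E u\rangle=0$. By the product rule, $|\Xi-\eta\Delta\tau|\leq c(|\nabla\eta||\nabla\tau|+|\nabla^{2}\eta||\tau|)$.
\end{proof}

\begin{proposition}[Gap estimate]\label{prop:gap}
We have $\mu_{h}(\ball_{2})\leq cMh^{2}$ for all $0<h<1$.
\end{proposition}
\begin{proof}
Fix $\zeta\in\hold_{c}^{\infty}(\ball_{3};[0,1])$ with $\zeta=1$ on $\ball_{2}$. Put $\eta:=\zeta^{2}$ and $Q(h):=\int\eta\dif\mu_{h}\geq0$.

\emph{Step 1. The gap closes as $h\searrow0$.} Since $\di\sigma_{h}=0$, we have $\int\eta\langle\sigma_{h},\E u\rangle=-\int\langle\sigma_{h}\nabla\eta,u\rangle\dif x$. Together with \eqref{eq:extr}, this gives
\[
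Q(h)=\int\eta(g_{h}-g)\dif x+\int\langle(\sigma_{h}-\sigma)\nabla\eta,u\rangle\dif x.
\]
Now $g_{h}\to g$ in $\lebe^{1}(\ball_{3})$, while $\sigma_{h}\to\sigma$ boundedly almost everywhere. Hence $Q(h)\to0$.

\emph{Step 2. The gap controls the oscillation of $\sigma$.} Define
\[
s_{h}(x):=\Big(\int\rho_{h}(x-y)|\sigma(y)-\sigma_{h}(x)|^{2}\dif y\Big)^{1/2}.
\]
The mean minimises the mean square deviation. So Lemma~\ref{lem:D}\ref{D:a} and \eqref{eq:avg} give, for all $x\in\ball_{4}$ and $z\in\rsym$,
\[
|z|\,s_{h}(x)^{2}\leq|z|\int\rho_{h}(x-y)|\sigma(y)-f'(z)|^{2}\dif y\leq c\big(f(z)+g_{h}(x)-\langle\sigma_{h}(x),z\rangle\big).
\]
For the absolutely continuous part of $\E u$ we take $z=e(x)$. For the singular part we take $z=tP(x)$, divide by $t$ and let $t\to\infty$. The result is
\begin{equation}\label{eq:var}
s_{h}^{2}\,|\E u|\leq c\mu_{h}\qquad\text{as measures on }\ball_{4}.
\end{equation}

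\emph{Step 3. A differential inequality.} Viewing $\rho$ as a function of the radius, let $\Gamma(x):=\int_{|x|}^{\infty}t\rho(t)\dif t$ and $\Gamma^{h}:=h^{-n}\Gamma(\cdot/h)$. Then $\Gamma^{h}$ is smooth and supported in $\overline{\ball_{h}}$, its $\lebe^{1}$-norm does not depend on $h$, and
\[
\nabla\Gamma^{h}(x)=-h^{-2}x\rho_{h}(x),\qquad\partial_{h}\rho_{h}=-h^{-1}\di(x\rho_{h})=h\Delta\Gamma^{h}.
\]
The field $\tau:=\Gamma^{h}*\sigma$ is smooth, symmetric and divergence-free in $\ball_{4}$. It satisfies $|\tau|\leq c$ and, since $\nabla\Gamma^{h}$ has integral zero,
\[
|\nabla\tau(x)|\leq\int|\nabla\Gamma^{h}(x-y)|\,|\sigma(y)-\sigma_{h}(x)|\dif y\leq\frac{s_{h}(x)}{h}.
\]
The functions $g_{h}(x)$ and $\sigma_{h}(x)$ are smooth in $(x,h)$, so we may differentiate \eqref{eq:mu} with respect to $h$. Using $|g|\leq2c_{2}|e|$ and Lemma~\ref{lem:lap}, and then Cauchy--Schwarz and \eqref{eq:var}, we find
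\begin{align*}
Q'(h)&=h\int(\Gamma^{h}*g)\Delta\eta\dif x-h\int\eta\langle\Delta\tau,\E u\rangle\\
&\leq cMh+c\int\zeta s_{h}\dif|\E u|\leq cMh+c\sqrt{MQ(h)}.
\end{align*}
Thus the function $h\mapsto\sqrt{Q(h)+Mh^{2}}$ has derivative at most $c\sqrt{M}$. By Step~1 it tends to zero as $h\searrow0$. Therefore $\mu_{h}(\ball_{2})\leq Q(h)\leq cMh^{2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sob}}
We now read off the two parts of \eqref{eq:split}.

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
\emph{Step 1. The singular part.} The function $t\mapsto(1+t)^{1-a}$ is convex. So \eqref{eq:split}, Lemma~\ref{lem:D}\ref{D:b}, Jensen's inequality and Proposition~\ref{prop:gap} give, for any $a>1$,
\begin{equation}\label{eq:sing}
\int_{\ball_{2}}(1+\rho_{h}*|e|)^{1-a}\dif|\E^{s}u|\leq c\mu_{h}(\ball_{2})\leq cMh^{2}.
\end{equation}
Since $1+\rho_{h}*|e|\leq cMh^{-n}$ and $a<1+\frac2n$, it follows that
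\[
|\E^{s}u|(\ball_{2})\leq cM^{a}h^{2-n(a-1)}\to0\qquad\text{as }h\searrow0.
\]
This applies around every point of $\Omega$, so $u\in\ld(\Omega)$ and $\sg(u)=e$.

\emph{Step 2. The absolutely continuous part.} Note that $a<2$, and put $w:=(1+|e|)^{1-a/2}$. As $\rho$ is bounded away from zero on $\ball_{1/2}$, we have $|\nabla\rho_{h/2}|\leq ch^{-1}\rho_{h}$. Moreover, $\nabla\rho_{h/2}$ has integral zero. Arguing as in \cite{BBM}, and using Lemma~\ref{lem:D}\ref{D:c} and \eqref{eq:split}, we obtain
\[
\int_{\ball_{2}}|\nabla w_{h/2}|^{2}\dif x\leq\frac{c}{h^{2}}\int_{\ball_{2}}\int\rho_{h}(x-y)|w(y)-w(x)|^{2}\dif y\dif x\leq\frac{c\mu_{h}(\ball_{2})}{h^{2}}\leq cM.
\]
Also $w^{2}\leq1+|e|$. Letting $h\searrow0$, we conclude that $w\in\sobo^{1,2}(\ball_{2})$ with $\|w\|_{\sobo^{1,2}(\ball_{2})}^{2}\leq cM$.

\emph{Step 3. Conclusion.} If $n\geq3$, let $X=Y=\lebe^{q}$ with $q=\frac{2-a}{n-2}n$; here $q>1$ because $a<1+\frac2n$. If $n=2$, let $X=\exp\lebe^{\frac{2-a}{3-a}}$ and $Y=\exp\lebe^{2-a}$. Since $|e|^{2-a}\leq w^{2}$, Step~2 and \ref{L:sob} give $\|e\|_{Y(\ball_{2})}\leq cM^{\frac{1}{2-a}}$.

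By Jensen's inequality, $\|\sg(u_{h})\|_{Y(\ball_{1})}\leq\|e\|_{Y(\ball_{2})}$. We apply \ref{L:korn} to $u_{h}$ and let $h\searrow0$. As $X(\ball_{1})$ embeds into a reflexive Lebesgue space, $u$ is weakly differentiable in $\ball_{1}$, and Fatou's lemma yields
\[
\|\nabla u\|_{X(\ball_{1})}\leq c\big(M^{\frac{1}{2-a}}+\|u\|_{\lebe^{1}(\ball_{1})}\big).
\]
Scaling back to $\ball(x_{0},r)$ gives (b). It also gives (a), because the integral defining the Luxemburg norm only acquires the factor $r^{2}<1$.
\end{proof}

\subsection{A further implication}
Step~1 used only the trivial bound $\rho_{h}*|e|=O(h^{-n})$. A better one holds at $|\E^{s}u|$-almost every point.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Condition \eqref{eq:ell} becomes weaker as $a$ grows, so we may take $a=3$. Then \eqref{eq:sing} reads
\begin{equation}\label{eq:three}
\int_{\ball_{2}}\frac{\mathrm{d}|\E^{s}u|}{(h+h\rho_{h}*|e|)^{2}}\leq cM.
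\end{equation}
Since $e$ is integrable, $h^{1-n}\int_{\ball(x,h)}|e|\dif y\to0$ for $\mathscr{H}^{n-1}$-a.e.\ $x$, see \cite[Sec.~2.4.3]{EG}. The measure $|\E u|$ vanishes on $\mathscr{H}^{n-1}$-null sets \cite[Rem.~3.3]{ACD}. Hence the integrand in \eqref{eq:three} tends to infinity $|\E^{s}u|$-a.e.\ as $h\searrow0$. Fatou's lemma forces $|\E^{s}u|(\ball_{2})=0$.
\end{proof}

\section{Partial regularity and the proof of Theorem~\ref{thm:pr}}\label{sec:pr}
\subsection{Setup}
We no longer assume \eqref{eq:ell}. Fix $z_{0}$ such that $\A:=f''(z_{0})$ is positive definite. Constants $c$ now depend only on $n$, $f$ and $z_{0}$. Let $V(z):=\min\{|z|,|z|^{2}\}$, so that
\[
V(z+z')\leq4\big(V(z)+V(z')\big),\qquad V(tz)\leq t^{2}V(z),\qquad V(z)\leq|z|^{m}
\]
for $t\geq1$ and $1\leq m\leq2$. We put $V(\E u-\xi):=V(e-\xi)\Ln+|\E^{s}u|$ and define the excess
\[
\Phi(x,r,\xi):=\Big(\fint_{\ball(x,r)}V(\E u-\xi)\Big)^{1/2}.
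\]
Since $|z|\leq V(z)^{1/2}+V(z)$, we have
\begin{equation}\label{eq:L1}
\fint_{\ball(x,r)}|\E u-\xi|\leq2\Phi(x,r,\xi)\qquad\text{whenever }\Phi(x,r,\xi)\leq1.
\end{equation}

Choose $0<\delta<1$ such that $f''$ is positive definite on $\{|z-z_{0}|\leq2\delta\}$. Then
\begin{equation}\label{eq:DV}
c^{-1}V(z-\xi)\leq D(z,\xi)\leq cV(z-\xi)\qquad\text{for }|\xi-z_{0}|\leq\delta\text{ and all }z.
\end{equation}
For $|z-\xi|\leq\delta$ this is Taylor's formula. For $|z-\xi|>\delta$, the lower bound follows by convexity along the ray from $\xi$ through $z$, and the upper bound from $D(z,\xi)\leq2c_{2}|z-\xi|$.

\subsection{Decay estimates}
\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $\ball(x,2r)\Subset\Omega$, and let $\ell$ be an affine map such that $\xi:=\sg(\ell)$ satisfies $|\xi-z_{0}|\leq\delta$. Then
\[
\Phi(x,r,\xi)^{2}\leq c\fint_{\ball(x,2r)}V\Big(\frac{u-\ell}{r}\Big)\dif y.
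\]
\end{lemma}
\begin{proof}
Take $\zeta\in\hold_{c}^{\infty}(\ball(x,2r);[0,1])$ with $\zeta=1$ on $\ball(x,r)$ and $|\nabla\zeta|\leq2/r$. Put $\varphi:=\zeta^{2}(\ell-u)$ and $b:=2(\ell-u)\odot\nabla\zeta$. Then
\[
\E(u+\varphi)=(1-\zeta^{2})\E u+\zeta^{2}(\xi+b/\zeta)\Ln,
\]
where the last term is read as zero on $\{\zeta=0\}$. By convexity, \eqref{eq:DV} and $\zeta^{2}V(b/\zeta)\leq V(b)$,
\[
D(\E(u+\varphi),\xi)\leq(1-\zeta^{2})D(\E u,\xi)+cV(b)\Ln.
\]
The integrands $D(\cdot,\xi)$ and $f$ differ by an affine function, and $\E\varphi(\Omega)=0$. So \eqref{eq:min} also holds for $D(\cdot,\xi)$, and we get $\int\zeta^{2}D(\E u,\xi)\leq c\int V(b)\dif y$. The lower bound in \eqref{eq:DV} passes to the recession functions and gives the claim.
\end{proof}

\begin{proposition}[Excess decay]\label{prop:decay}
There is $c_{*}=c_{*}(n,f,z_{0})\geq1$, and for each $0<\theta<\frac14$ there is $0<\delta_{\theta}<1$, with the following property. If $\ball(x,r)\Subset\Omega$, $|\xi-z_{0}|\leq\delta_{\theta}$ and $\Phi:=\Phi(x,r,\xi)\leq\delta_{\theta}$, then some $\xi'\in\rsym$ satisfies
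\[
|\xi'-\xi|\leq c_{*}\Phi\qquad\text{and}\qquad\Phi(x,\theta r,\xi')\leq c_{*}\theta\Phi.
\]
\end{proposition}
\begin{proof}
By scaling, let $\ball(x,r)=\ball_{1}$. We assume $\delta_{\theta}\leq t$, where $0<t<1$ is chosen below. The constants $c$ do not depend on $t$ or $\theta$.

\emph{Step 1. Removing the linearisation error.} Consider the measure
\[
\nu:=\A(\E u-\xi)-(\sigma-f'(\xi))\Ln\qquad\text{on }\ball_{1},
\]
extended by zero. By Lemma~\ref{lem:EL}, $\di\nu=\di(\A\E u)$ in $\ball_{1}$. Let $\nu_{1}$ be the absolutely continuous part of $\nu$ restricted to $\{|e-\xi|\leq t\}$, and let $\nu_{2}:=\nu-\nu_{1}$. On this set the density of $\nu$ is bounded by $\omega(t)|e-\xi|$, where $\omega(t):=\sup_{|z-z_{0}|\leq2t}|f''(z)-\A|$. Elsewhere it is bounded by $c|e-\xi|+2c_{2}\leq ct^{-2}V(e-\xi)$. The singular part of $\nu$ is $\A\E^{s}u$. Hence
\[
\|\nu_{1}\|_{\lebe^{2}}\leq c\,\omega(t)\Phi\qquad\text{and}\qquad|\nu_{2}|(\R^{n})\leq ct^{-2}\Phi^{2}.
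\]

Let $p_{i}$ be the convolution of $\di\nu_{i}$ with the fundamental matrix from \ref{L:fund}, and put $p:=p_{1}+p_{2}$. Then $\di(\A\sg(p))=\di\nu$ and $|p_{i}|\leq c|\cdot|^{1-n}*|\nu_{i}|$. The kernel $|\cdot|^{1-n}$ belongs to $\lebe^{m}(\ball_{2})$ for $m=1+\frac1n\leq\frac32$. By Young's convolution inequality,
\[
\int_{\ball_{1}}V(p)\dif y\leq4\int_{\ball_{1}}\big(|p_{1}|^{2}+|p_{2}|^{m}\big)\dif y\leq c\big(\omega(t)^{2}+t^{-3}\delta_{\theta}^{2/n}\big)\Phi^{2}.
\]
Since $\omega(t)\to0$ as $t\searrow0$, we may choose first $t$ and then $\delta_{\theta}$ so small that
\begin{equation}\label{eq:p}
\int_{\ball_{1}}V(p)\dif y\leq\theta^{n+4}\Phi^{2}.
\end{equation}
As in \eqref{eq:L1}, this implies $\|p\|_{\lebe^{1}(\ball_{1})}\leq c\Phi$.

\emph{Step 2. Comparison.} The map $v:=u-p$ solves $\di(\A\sg(v))=0$ in $\ball_{1}$. By \ref{L:poin} and \eqref{eq:L1}, there is an affine map $\ell_{0}$ with $\sg(\ell_{0})=\xi$ and $\|u-\ell_{0}\|_{\lebe^{1}(\ball_{1})}\leq c\Phi$. So \ref{L:fund} gives $\|v-\ell_{0}\|_{\hold^{2}(\ball_{1/2})}\leq c\Phi$. Let $\ell$ be the first order Taylor polynomial of $v$ at the origin, and put $\xi':=\sg(\ell)$. Then
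\[
|\xi'-\xi|\leq c\Phi\qquad\text{and}\qquad|v-\ell|\leq c\theta^{2}\Phi\quad\text{on }\ball_{2\theta}.
\]
After diminishing $\delta_{\theta}$ we have $|\xi'-z_{0}|\leq\delta$. Lemma~\ref{lem:cacc} and \eqref{eq:p} now yield
\[
\Phi(0,\theta,\xi')^{2}\leq c\theta^{-n-2}\int_{\ball_{2\theta}}\big(|v-\ell|^{2}+V(p)\big)\dif y\leq c\theta^{2}\Phi^{2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pr}}
It remains to iterate.

\begin{proof}[Proof of Theorem~\ref{thm:pr}]
Given $0<\alpha<1$, fix $0<\theta<\frac14$ with $c_{*}\theta\leq\theta^{\alpha}$, and put $\kappa:=(1-\theta^{\alpha})\delta_{\theta}/c_{*}$. By \eqref{eq:leb} there is $R>0$ such that $\ball(x_{0},2R)\Subset\Omega$ and
\[
\Phi(x,R,z_{0})^{2}\leq2^{n}\fint_{\ball(x_{0},2R)}|\E u-z_{0}|\leq\kappa^{2}\qquad\text{for all }x\in U_{\alpha}:=\ball(x_{0},R).
\]
Fix such an $x$ and start from $\xi_{0}:=z_{0}$. By induction, Proposition~\ref{prop:decay} provides matrices $\xi_{j}$ with
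\[
\Phi(x,\theta^{j}R,\xi_{j})\leq\theta^{\alpha j}\kappa\qquad\text{and}\qquad|\xi_{j}-z_{0}|\leq c_{*}\kappa\sum_{0\leq i<j}\theta^{\alpha i}\leq\delta_{\theta}.
\]
In view of \eqref{eq:L1}, there is thus a constant $C$ such that
\[
\inf_{\xi}\fint_{\ball(x,r)}|\E u-\xi|\leq Cr^{\alpha}\qquad\text{for all }x\in U_{\alpha}\text{ and }0<r<R.
\]
In particular $|\E^{s}u|(\ball(x,r))=O(r^{n+\alpha})$ uniformly in $x$. Covering $U_{\alpha}$ by $O(r^{-n})$ such balls shows that $|\E^{s}u|(U_{\alpha})=0$. By \eqref{eq:lap}, we then have $\Delta u=\di(2e-(\operatorname{tr}e)I)$ in $U_{\alpha}$. Now \ref{L:camp} gives $e\in\hold^{0,\alpha}_{\locc}(U_{\alpha})$ and $u\in\hold^{1,\alpha}_{\locc}(U_{\alpha})$.

To make the neighbourhood independent of $\alpha$, note that $e$ is continuous on $U_{1/2}$ and $e(x_{0})=z_{0}$. Hence, for all $x$ in some ball $U'$ around $x_{0}$, the pair $(x,e(x))$ satisfies \eqref{eq:leb} and $f''(e(x))$ is positive definite. By what we have proved, $u\in\hold^{1,\alpha}_{\locc}(U')$ for every $0<\alpha<1$. Any ball $U\Subset U'$ around $x_{0}$ is as required.

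Finally, if $u$ is of class $\hold^{1}$ near a point $x_{0}$, then \eqref{eq:leb} holds with $z_{0}=\sg(u)(x_{0})$. When $f''$ is positive definite everywhere, this gives the stated description of $\Sigma_{u}$. The set $\Sigma_{u}$ is relatively closed by definition, and it is a null set by the Lebesgue differentiation theorem for measures.
\end{proof}

\section{Remarks and extensions}\label{sec:ext}
All our competitors are compactly supported perturbations of $u$. The local conclusions above therefore hold for local generalised minimisers too. The gap estimate also applies to full gradients.

\begin{corollary}\label{cor:bv}
Let $f\in\hold^{2}(\R^{N\times n})$ satisfy \eqref{eq:LG} and \eqref{eq:ell} on $\R^{N\times n}$, with $1<a\leq3$. If $u\in\bv(\Omega;\R^{N})$ minimises $\int_{\Omega}f(\mathrm{D}u)$ with respect to compactly supported perturbations, then $u\in\sobo^{1,1}(\Omega;\R^{N})$.
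\end{corollary}
\begin{proof}
Replace $\rsym$, $\E u$, $\sg$ and $\odot$ by $\R^{N\times n}$, $\mathrm{D}u$, $\nabla$ and $\otimes$. Replace \eqref{eq:Xi} by $\Xi:=\Delta(\eta\tau)-\nabla\psi$, which is again divergence-free. The proofs of Lemmas~\ref{lem:EL}, \ref{lem:D} and \ref{lem:lap}, of Proposition~\ref{prop:gap} and of \eqref{eq:sing} are otherwise unchanged. Since $|\mathrm{D}u|$ vanishes on $\mathscr{H}^{n-1}$-null sets \cite[Lem.~3.76]{AFP}, we conclude as in the proof of Corollary~\ref{cor:three}.
\end{proof}

For locally bounded minimisers, Corollary~\ref{cor:bv} is due to \textsc{Bildhauer} \cite{Bi} and \textsc{Beck \& Schmidt} \cite{BS1}, who also obtain a logarithmic gain of integrability. The exponent $3$ cannot be raised: for every $a>3$, \textsc{Gmeineder} \cite{G3} constructs an $a$-elliptic integrand with $n=2$ and $N=1$ that has a minimiser in $\bv\setminus\sobo^{1,1}$.

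\end{document}
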